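\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\hz}{\tfrac{1}{2}\mathbb{Z}_+}
\newcommand{\Pol}{{\rm Pol}(SU_q(2))}
\newcommand{\BF}{A(SU_q(2),w_\beta)}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Beurling-Fourier algebras of $SU_q(2)$]{Beurling-Fourier algebras of $SU_q(2)$: an elementary proof of the boundedness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Franz and Lee that the Beurling-Fourier algebras of $SU_q(2)$ detect the quantum Lorentz group $SL_q(2,\Comp)$, with the sharp condition on the weight and for all $0<|q|<1$. Necessity of the condition is a spectral radius estimate. Sufficiency comes from the trace and the determinant of a scalar $2\times 2$ matrix. The proof also shows that the representations in question are completely contractive as soon as they are bounded.
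\end{abstract}
\maketitle

\section{Introduction}

The points of a compact group $G$ are the characters of its Fourier algebra $A(G)$. Putting a weight on the Fourier coefficients produces a smaller Banach algebra, called a Beurling-Fourier algebra (\cite{LS, LST}), whose characters are points of the complexification of $G$. For $G=SU(2)$ and the weight $w_\beta(t)=\beta^{2t}$, where $t\in\hz$ and $\beta\ge 1$, the description in \cite[Example 4.5]{LST} can be written as
\begin{equation}\label{eq-classical}
{\rm Spec}\,A(SU(2),w_\beta)\cong\{g\in SL(2,\Comp): \|g\|\le\beta\}.
\end{equation}
These sets exhaust $SL(2,\Comp)$ as $\beta$ grows.

U.\ Franz and H.\ H.\ Lee \cite{FL} found a quantum counterpart. Up to a unitary factor, the points of $SL_q(2,\Comp)$ are certain triangular operator matrices $A_s$, $s\in\hz$, and each of them defines a homomorphism $\varphi_s:\Pol\to M_{2s+1}$. Their main theorem \cite[Theorem 5.6]{FL} says that
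\begin{equation}\label{eq-criterion}
\varphi_s \text{ is (completely) bounded on } \BF \iff |q|^{-s}\le\beta,
\end{equation}
and deduces a description of the spectrum of $C_0(SL_q(2,\Comp))$.

The difficulty is to bound the image $v_s^{(t)}$ of the spin $t$ representation under $\varphi_s$. In \cite{FL} this is done by proving a fusion rule for the matrices $A_s$, reducing to $s=1/2$, and estimating Koornwinder's $q$-binomial formula for the matrix coefficients of all spins. Later, Heon Lee and C.\ Voigt \cite{LV1} extended the theorem to $q$-deformations of compact semisimple Lie groups; see also the sequel \cite{LV2}. In that framework $v_s^{(t)}$ is, up to conventions, an image of the universal $R$-matrix of the quantized enveloping algebra.

The proof in this note uses no fusion rule for the $A_s$, no formula for higher spin coefficients, no enveloping algebra and no $R$-matrix. The upper bound is just
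$$\|v_s^{(t)}\|\le\|A_s\|^{2t},\qquad \|A_s\|=|q|^{-s}.$$
The inequality holds because spin $t$ occurs in the $2t$-th tensor power of spin $1/2$. This idea is due to Franz and Lee, who apply it to characters in \cite[Theorem 4.7]{FL}. For $\varphi_s$ they report that it gives the bound $C_q^t|q|^{-2st}$, which is too weak for \eqref{eq-criterion} (\cite[Remark 5.7]{FL}). Our observation is that nothing is lost if the norm of $A_s$ is computed exactly, and that this is easy, because $A_s$ is an orthogonal sum of scalar matrices of size at most two. The criterion \eqref{eq-criterion} then reads $\|A_s\|\le\beta$, just as in \eqref{eq-classical}.

Sections \ref{sec-prelim} and \ref{sec-BF} fix the notation and state the standard facts that we use. The proof occupies Section \ref{subsec-main}. In Section \ref{subsec-all} we add the exact norm of $v_s^{(t)}$ and treat all irreducible representations of $C_0(SL_q(2,\Comp))$. No result of \cite{FL, LV1, LV2} is used.

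\section{Preliminaries}\label{sec-prelim}

We fix a real number $q$ with $0<|q|<1$. For $q<0$ and real $x$ we put $q^x=|q|^xe^{i\pi x}$. The spectral radius of an operator $T$ is denoted by $r(T)$.

\subsection{The compact quantum group $SU_q(2)$}

The following facts can be found in \cite{Wor} and \cite[Chapter 4]{KS}. As a unital algebra, $\Pol$ has generators $a,b,c,d$ and defining relations
\begin{equation}\label{eq-relations}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=1=da-q^{-1}bc.
\end{gathered}
\end{equation}
Its involution is given by $d=a^*$ and $b=-qc^*$, and its enveloping $C^*$-algebra is $C(SU_q(2))$. The matrix
$$u=\begin{bmatrix}a&b\\ c&d\end{bmatrix}$$
is unitary, and the co-multiplication is given in leg notation by $(\id\otimes\Delta)(u)=u_{12}u_{13}$. The irreducible unitary representations are $u^{(t)}\in M_{2t+1}\otimes\Pol$, $t\in\hz$, with $u^{(0)}=1$ and $u^{(1/2)}=u$. Their entries form a linear basis of $\Pol$. For the tensor product $v\tp v'=v_{13}v'_{23}$ we have the unitary equivalence
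\begin{equation}\label{eq-fusion}
u\tp u^{(t)}\cong u^{(t+1/2)}\oplus u^{(t-1/2)},\qquad t\ge 1/2.
\end{equation}

\subsection{$AN_q$-matrices and $SL_q(2,\Comp)$}

The objects in this subsection were introduced by Podle\'s and Woronowicz \cite{PW}. For $s\in\hz$ let $H_s$ be the Hilbert space with orthonormal basis $e_{-s},e_{-s+1},\dots,e_s$, and set $e_{s+1}=0$. Define $a_s,n_s\in B(H_s)=M_{2s+1}$ by
$$a_se_k=q^ke_k,\qquad n_se_k=\nu_ke_{k+1},$$
where $\nu_k\ge0$ is given by
\begin{equation}\label{eq-nu}
\nu_k^2=|q|^{-2s}-|q|^{-2k}-|q|^{2k+2}+|q|^{2s+2}.
\end{equation}
The $AN_q$-matrix of spin $s$ is
$$A_s=\begin{bmatrix}a_s&n_s\\0&a_s^{-1}\end{bmatrix}\in B(H_s\oplus H_s).$$
Since $a_sn_s=qn_sa_s$, its entries satisfy \eqref{eq-relations}. Hence there is a unique unital homomorphism
$$\varphi_s:\Pol\to M_{2s+1}\quad\text{with}\quad(\id\otimes\varphi_s)(u)=A_s.$$

The $C^*$-algebra of the quantum Lorentz group is
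\begin{equation}\label{eq-Lorentz}
C_0(SL_q(2,\Comp))=C(SU_q(2))\otimes\Big(c_0\text{-}\bigoplus_{s}M_{2s+1}\Big).
\end{equation}
We write $\pi_s$ for the projection of the second factor onto $M_{2s+1}$; this is the representation labelled by $A_s$. The space of classes of irreducible $*$-representations of a $C^*$-algebra $B$ is denoted by ${\rm sp}\,B$.

\section{The Beurling-Fourier algebras of $SU_q(2)$}\label{sec-BF}

Each $f\in\Pol$ has a unique expansion as a finite sum
$$f=\sum_t(\omega_t\otimes\id)(u^{(t)}),\qquad \omega_t\in(M_{2t+1})^*.$$
Let $M$ be the von Neumann algebra $\ell^\infty\text{-}\bigoplus_tM_{2t+1}$.

\begin{defn}
For $\beta\ge1$, the Beurling-Fourier algebra $\BF$ is the completion of $\Pol$ in the norm
$$\|f\|_\beta=\sum_t\beta^{2t}\|\omega_t\|.$$
It carries the operator space structure for which $f\mapsto(\beta^{2t}\omega_t)_t$ extends to a complete isometry onto the predual $M_*$.
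\end{defn}

This is the definition of \cite[Section 3]{FL}, with the sequence $(\omega_t)_t$ identified with its Fourier transform $f$. Under this identification the transferred homomorphism $\tilde\varphi_s$ of \cite{FL} is $\varphi_s$ itself. We call a map on $\Pol$ bounded, completely bounded or completely contractive on $\BF$ if it has such an extension.

The one fact we need about operator spaces is that every $x\in M\bar\otimes B(H)$ defines a completely bounded map $M_*\to B(H)$, $\omega\mapsto(\omega\otimes\id)(x)$, of cb-norm $\|x\|$ (\cite[Theorem 2.5.2]{Pis}). For a linear map $\varphi:\Pol\to B(H)$ put $v^{(t)}=(\id\otimes\varphi)(u^{(t)})$. Then $\varphi(f)=\sum_t(\beta^{2t}\omega_t\otimes\id)(\beta^{-2t}v^{(t)})$. So $\varphi$ is completely bounded on $\BF$, with
\begin{equation}\label{eq-cb}
\|\varphi\|_{cb}=\sup_t\beta^{-2t}\|v^{(t)}\|,
\end{equation}
whenever this supremum is finite.

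\section{Beurling-Fourier algebras and the representations coming from $SL_q(2,\Comp)$}

\subsection{The finite dimensional representations $\varphi_s$}\label{subsec-main}

We start with a sufficient condition and a necessary condition, both valid for an arbitrary homomorphism.

\begin{prop}\label{prop-two-sided}
Let $\varphi:\Pol\to B(H)$ be a unital homomorphism, let $A=(\id\otimes\varphi)(u)$, and let $\beta\ge1$.
\begin{enumerate}
\item We have $\|v^{(t)}\|\le\|A\|^{2t}$ for all $t\in\hz$. In particular, if $\|A\|\le\beta$, then $\varphi$ is completely contractive on $\BF$.
\item If $\varphi$ is bounded on $\BF$, then $r(\varphi(a))\le\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N\ge1$. By \eqref{eq-fusion} there is a scalar unitary matrix $W$ such that
\begin{equation}\label{eq-power}
u_{1,N+1}\cdots u_{N,N+1}=W^*\Big(\bigoplus_ju^{(t_j)}\Big)W,\qquad\max_jt_j=N/2.
\end{equation}

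(1) Since $\varphi$ is multiplicative, applying it to the entries of \eqref{eq-power} gives
\begin{equation}\label{eq-power-A}
A_{1,N+1}\cdots A_{N,N+1}=W^*\Big(\bigoplus_jv^{(t_j)}\Big)W.
\end{equation}
Each factor on the left has norm $\|A\|$, so $\|v^{(N/2)}\|\le\|A\|^N$. Also $v^{(0)}=1$. The second assertion follows from \eqref{eq-cb}.

(2) The upper left entry of the left side of \eqref{eq-power} is $a^N$. Let $\bigoplus_j\xi_j$ be the first column of $W$, and let $\omega_{\xi_j}=\langle\,\cdot\,\xi_j,\xi_j\rangle$. Then $a^N=\sum_j(\omega_{\xi_j}\otimes\id)(u^{(t_j)})$, so that
$$\|a^N\|_\beta\le\sum_j\beta^{2t_j}\|\xi_j\|^2\le\beta^N.$$
Thus $\|\varphi(a)^N\|\le\|\varphi\|\,\beta^N$. Take $N$-th roots and let $N\to\infty$.
\end{proof}

For $\varphi_s$ the two conditions coincide, by the following computation.

\begin{lem}\label{lem-norm}
For every $s\in\hz$ we have $\|A_s\|=|q|^{-s}=r(a_s)$.
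\end{lem}

\begin{proof}
The second equality is clear, since $a_s$ is diagonal. The space $H_s\oplus H_s$ is the orthogonal sum of the two lines spanned by $(e_{-s},0)$ and by $(0,e_s)$, and of the planes with orthonormal bases
$$(e_{k+1},0),\ (0,e_k),\qquad k=-s,\dots,s-1.$$
On the two lines $A_s$ acts as the scalar $q^{-s}$. The $k$-th plane is also invariant, and there $A_s$ has the matrix
$$B_k=\begin{bmatrix}q^{k+1}&\nu_k\\0&q^{-k}\end{bmatrix}.$$
We have $\det(B_k^*B_k)=|q|^2$, and by \eqref{eq-nu}
$${\rm Tr}(B_k^*B_k)=|q|^{2k+2}+\nu_k^2+|q|^{-2k}=|q|^{-2s}+|q|^{2s+2}.$$
So the eigenvalues of $B_k^*B_k$ are $|q|^{-2s}$ and $|q|^{2s+2}$, and $\|B_k\|=|q|^{-s}$ for every $k$.
\end{proof}

The theorem of Franz and Lee follows at once.

\begin{thm}\label{thm-main}
For $\beta\ge1$ and $s\in\hz$ the following are equivalent.
\begin{enumerate}
\item $|q|^{-s}\le\beta$.
\item $\varphi_s$ is completely contractive on $\BF$.
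\item $\varphi_s$ is completely bounded on $\BF$.
\item $\varphi_s$ is bounded on $\BF$.
\end{enumerate}
Furthermore, $(\pi_c,A_s)\mapsto\pi_c\otimes\pi_s$ is a homeomorphism from
$${\rm sp}\,C(SU_q(2))\times\bigcup_{\beta\ge1}\{A_s:\varphi_s\text{ is bounded on }\BF\}$$
onto ${\rm sp}\,C_0(SL_q(2,\Comp))$, where the union has the discrete topology.
\end{thm}

\begin{proof}
Since $\varphi_s(a)=a_s$, Proposition \ref{prop-two-sided} and Lemma \ref{lem-norm} give (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.

Taking $\beta=|q|^{-s}$ shows that the union contains every $A_s$. By \eqref{eq-Lorentz}, $C_0(SL_q(2,\Comp))$ is the $c_0$-sum of the algebras $C(SU_q(2))\otimes M_{2s+1}$. The spectrum of a $c_0$-sum is the topological disjoint union of the spectra of the summands, and for any $C^*$-algebra $B$ the map $\rho\mapsto\rho\otimes\id$ is a homeomorphism from ${\rm sp}\,B$ onto ${\rm sp}\,(B\otimes M_n)$. This proves the last assertion.
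\end{proof}

\subsection{Exact norms and arbitrary irreducible representations}\label{subsec-all}

This subsection is a complement and is not needed for Theorem \ref{thm-main}. Let $\pi=\pi_c\otimes\pi_s$ be any irreducible $*$-representation of $C_0(SL_q(2,\Comp))$, possibly of infinite dimension. We put
$$\varphi_\pi=(\pi_c\otimes\varphi_s)\circ\Delta,\qquad A_\pi=(\id\otimes\varphi_\pi)(u)=\big((\id\otimes\pi_c)(u)\big)_{12}(A_s)_{13}.$$
These are the homomorphism and the $SL_q(2,\Comp)$-matrix attached to $\pi$ in \cite[Section 5.2]{FL}. Let $v_\pi^{(t)}$ and $v_s^{(t)}$ be the images of $u^{(t)}$ under $\id\otimes\varphi_\pi$ and $\id\otimes\varphi_s$.

\begin{thm}\label{thm-all}
Let $\pi=\pi_c\otimes\pi_s$ be as above.
\begin{enumerate}
\item For all $t\in\hz$ we have $\|v_\pi^{(t)}\|=\|v_s^{(t)}\|=|q|^{-2st}$. In particular, $\|A_\pi\|=|q|^{-s}$.
\item The map $\varphi_\pi$ is bounded on $\BF$ if and only if $\|A_\pi\|\le\beta$, and then it is completely contractive.
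\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $v_\pi^{(t)}=\big((\id\otimes\pi_c)(u^{(t)})\big)_{12}(v_s^{(t)})_{13}$, and the first factor is unitary. Hence $\|v_\pi^{(t)}\|=\|v_s^{(t)}\|$, which is at most $|q|^{-2st}$ by Proposition \ref{prop-two-sided} and Lemma \ref{lem-norm}. Equality is clear for $t=0$. It is also clear for $s=0$, by \eqref{eq-power-A}, since $A_0$ is the identity.

For $s,t>0$ take $N=2t$ and $A=A_s$ in \eqref{eq-power-A}. The left side has the entry $a_s^N$, of norm $|q|^{-2st}$. So some summand $v_s^{(t_j)}$ has norm at least $|q|^{-2st}$. By the upper bound this forces $t_j=t$.

(2) By Proposition \ref{prop-two-sided} it suffices to show that $r(\varphi_\pi(a))\ge|q|^{-s}$. The relations $aa^*=1-q^2c^*c$ and $ac^*c=q^2c^*ca$, together with $\|c\|\le1$, give
$$a^N(a^*)^N=\prod_{j=1}^N(1-q^{2j}c^*c)\ge\kappa\cdot 1,\qquad \kappa:=\prod_{j=1}^\infty(1-q^{2j})>0,$$
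in $C(SU_q(2))$. Since $\varphi_\pi(a)=\pi_c(a)\otimes a_s$, we get $\|\varphi_\pi(a)^N\|\ge\sqrt{\kappa}\,|q|^{-sN}$ for all $N$, as required.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item The first part of Theorem \ref{thm-all} recovers the estimate $|q|^{-2st}\le\|v_s^{(t)}\|\le C_q^s|q|^{-2st}$ of \cite[Theorem 5.5]{FL}, with $C_q=1$. For $q>0$ the exact value can also be obtained from the known eigenvalues of $R_{21}R$, where $R$ is the universal $R$-matrix (see \cite[Chapter 8]{KS}), and precise extension criteria in all ranks are given in \cite{LV1}. What we offer as new is the proof, and not the value of the norm. We do not address higher rank.

\item The proof of Lemma \ref{lem-norm} shows that
$$(A_s^*A_s-|q|^{-2s})(A_s^*A_s-|q|^{2s+2})=0.$$
This is an instance of the known quantum Cayley--Hamilton identity for the reflection equation algebra; see \cite[Section 3.5]{DCF} and the references there. It explains why the singular values of $B_k$ do not depend on $k$.
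\end{enumerate}
\end{rem}

\end{document}
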